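\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\GG}{\mathbf{G}}
\newcommand{\seq}[1]{\langle #1\rangle}

\begin{document}

\title[On the closed Ramsey numbers $R^{cl}(\omega\cdot n+1,3)$]{A short proof of the bounds on the closed Ramsey numbers $R^{cl}(\omega\cdot n+1,3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{topological partition relations, Ramsey numbers, closed Ramsey numbers}
\subjclass[2020]{03E02, 03E10}

\begin{abstract}
We give a short proof of the bounds on $R^{cl}(\omega\cdot n+1,3)$ due to Duman, G\"on\"ul, Kaya, Saxena and Tamer. The only result that it relies on is Ramsey's theorem. With no extra work, it yields the stronger estimate
\[\omega^4\cdot R(n-1,3)<R^{cl}(\omega\cdot n+1,3)<\omega^5\]
for every integer $n\geq 2$, where $R(n-1,3)$ is the finite Ramsey number.
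\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The partition calculus of ordinals was developed by Erd\H os and Rado \cite{ErdosRado56} out of Ramsey's theorem \cite{Ramsey29}. Baumgartner \cite{Baumgartner86} studied its topological version for countable spaces, and Caicedo and Hilton \cite{CaicedoHilton17} began the computation of the corresponding Ramsey numbers. We first fix the definitions, in the language of graphs.

A set of ordinals is a \textit{closed copy} of $\alpha$ if some bijection from it onto $\alpha$ is both an order-isomorphism and a homeomorphism. The relation $\gamma\rightarrow_{cl}(\alpha,3)^2$ means that every triangle-free graph on $\gamma$ has an independent set which is a closed copy of $\alpha$. (In terms of colorings, the edges are the blue pairs and the non-edges are the red pairs.) This relation persists when $\gamma$ is increased, and the least $\gamma$ satisfying it is the \textit{closed Ramsey number} $R^{cl}(\alpha,3)$. For finite $m$, it is the usual Ramsey number $R(m,3)$.

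Caicedo and Hilton showed that $R^{cl}(\omega+1,3)=\omega^2+1$ and that $R^{cl}(\omega\cdot n+1,3)$ is always below $\omega^\omega$. Mermelstein introduced canonical colorings and used them to prove $R^{cl}(\omega\cdot 2,3)=\omega^3\cdot 2$ in \cite{Mermelstein19} and $R^{cl}(\omega^2,3)=\omega^6$ in \cite{Mermelstein20}. Kaya and Sa\u{g}lam \cite{KayaSaglam21} found the leading term of $R^{cl}(\omega+n,3)$. The subject of this paper is the following main theorem of Duman, G\"on\"ul, Kaya, Saxena and Tamer.

\begin{theorem}[{\cite[Theorem 1]{DGKST26}}]\label{known}
We have $\omega^4<R^{cl}(\omega\cdot 2+1,3)<\omega^5$. For every integer $n\geq 3$, we have $\omega^4\cdot(n-2)+1<R^{cl}(\omega\cdot n+1,3)<\omega^5$.
\end{theorem}

To our knowledge, the proof in \cite{DGKST26} is the only one so far. Its upper bound rests on Mermelstein's canonization theorem and on the classical ordinal Ramsey numbers $R(\omega\cdot n,3)$. Its lower bound starts from a coloring $\mathfrak c_0$ found by computer search, which is verified through eight cases for triangles and three tables with $57$ entries in all. Two extensions of $\mathfrak c_0$ then handle $n=3$ and $n\geq 4$. We shall prove the following from Ramsey's theorem alone.

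\begin{theorem}\label{main}
For every integer $n\geq 2$,
\[\omega^4\cdot R(n-1,3)<R^{cl}(\omega\cdot n+1,3)<\omega^5.\]
\end{theorem}

Theorem \ref{main} implies Theorem \ref{known}, since $R(n-1,3)\geq n-1$. It also raises the coefficient of $\omega^4$ in the lower bound from linear in $n$ to order $n^2/\log n$, by \cite{Kim95}.

Three things make the proof short. First, a set contains a closed copy of $\omega\cdot n+1$ exactly when it has $n$ non-isolated points, so we only have to count such points. Second, once ordinals are written as finite sequences, Ramsey's theorem directly gives all the uniformity that the upper bound needs. Third, a single graph with two rules, one of them a congruence modulo $3$, gives the lower bound for all $n$ at once.

Several ideas come from earlier work. The tree structure on ordinals is that of \cite{CaicedoHilton17} and \cite{Pina15}. Applying Ramsey's theorem to increasing tuples of coordinates is a classical device for ordinals below $\omega^\omega$, associated with Haddad and Sabbagh \cite{HaddadSabbagh69}. The count behind the exponent $4$, in which three of four levels may be lost, is that of \cite[Section 3]{DGKST26}. It builds on \cite[Lemma 4.3]{Mermelstein19}, and a similar count occurs in \cite{Mermelstein20}. Our graph was obtained by analyzing $\mathfrak c_0$: we exchange the roles of its two lowest levels, and recognize five of its eight connections as instances of one cyclic rule. The use of a cyclic triangle to avoid triangles goes back to \cite{ErdosRado56}. Finally, a finite Ramsey graph is placed on the top points of an ordinal in \cite[Section 3]{KayaSaglam21}, as it is here.

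Section \ref{prelim} sets up the notation. Sections \ref{upper} and \ref{lower}, which are independent of each other, prove the upper and the lower bound of Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

\subsection{Counting non-isolated points}
For a set $H$ of countable ordinals, let $H'$ be the set of non-isolated points of $H$, that is,
\[H'=\{a\in H:\ 0<a=\sup(H\cap a)\}.\]

\begin{lemma}\label{count}
Let $n\geq 1$. Then $H$ contains a closed copy of $\omega\cdot n+1$ if and only if $|H'|\geq n$.
\end{lemma}

\begin{proof}
The $n$ non-isolated points of such a copy belong to $H'$. Conversely, let $a_1<\dots<a_n$ be in $H'$ and put $a_0=0$. For $1\leq i\leq n$, choose an increasing $\omega$-sequence in $H\cap(a_{i-1},a_i)$ with supremum $a_i$. These sequences together with $a_1,\dots,a_n$ form a closed copy of $\omega\cdot n+1$.
\end{proof}

The ordinal $0$ has no effect on $H'$, and we ignore it from now on.

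\subsection{Ordinals below $\omega^5$ as sequences}
By the Cantor normal form, each nonzero ordinal below $\omega^5$ can be written uniquely as
\[\omega^4\cdot s_0+\omega^3\cdot s_1+\dots+\omega^{4-k}\cdot s_k+\omega^{4-k}\]
with $0\leq k\leq 4$ and $s_0,\dots,s_k\in\omega$. We identify this ordinal with the sequence $s=\seq{s_0,\dots,s_k}$ and call $d(s)=k$ its \textit{depth}. Sequences of depth $0$ are \textit{roots}, those of depth $4$ are \textit{leaves}, and the others are \textit{inner}. Two sequences are \textit{comparable} if one is an initial segment of the other. The roots are the ordinals $\seq{i}=\omega^4\cdot(i+1)$, and $\omega^4\cdot M+1$ consists of the sequences with $s_0<M$.

Leaves are successor ordinals. If $s$ has depth $k<4$ and $\sigma=\omega^4\cdot s_0+\dots+\omega^{4-k}\cdot s_k$, then the sequences that begin with $s_0,\dots,s_k,p$ form the interval
\[\big(\sigma+\omega^{3-k}\cdot p,\ \sigma+\omega^{3-k}\cdot(p+1)\big].\]
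For $p=0,1,2,\dots$, these intervals are consecutive and their union is $(\sigma,s)$. This proves the following.

\begin{lemma}\label{limit}
Let $s=\seq{s_0,\dots,s_k}\in H\subseteq\omega^5$. Then $s\in H'$ if and only if, for infinitely many $p$, some member of $H$ begins with $s_0,\dots,s_k,p$. \qed
\end{lemma}

\section{The upper bound}\label{upper}

We write $[W]^k$ for the set of $k$-element subsets of $W$. For finite $A,B\subseteq\omega$, we write $A<B$ if every element of $A$ is less than every element of $B$; this holds in particular if $A$ or $B$ is empty. When $|A|\leq 4$, let $\seq{i,A}$ be the sequence consisting of $i$ followed by the elements of $A$ in increasing order. Thus $\seq{i,\emptyset}$ is the root $\seq{i}$.

\begin{proposition}\label{upperprop}
For every integer $n\geq 2$, there is an integer $M$ such that $\omega^4\cdot M+1\rightarrow_{cl}(\omega\cdot n+1,3)^2$.
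\end{proposition}

\begin{proof}
By the finite Ramsey theorem, choose $M$ so that every coloring of $[M]^2$ with $2^{75}$ colors has a homogeneous set of size $n+2$. (We make no attempt to keep $M$ small.) By Lemma \ref{count}, it suffices to derive a contradiction from a triangle-free graph on $\omega^4\cdot M+1$ in which $|H'|<n$ for every independent set $H$.

We first make the graph uniform. For each $i,j<M$ and $0\leq k,\ell\leq 4$, color the $(k+\ell)$-element subsets of $\omega$ as follows: split the set as $A\cup B$ with $A<B$, $|A|=k$ and $|B|=\ell$, and record whether $\seq{i,A}$ and $\seq{j,B}$ are adjacent. By the infinite Ramsey theorem, some infinite $W\subseteq\omega$ is homogeneous for all of these finitely many colorings. Hence there is a relation $E$ such that, for all $A\in[W]^k$ and $B\in[W]^\ell$ with $A<B$,
\[\seq{i,A}\text{ is adjacent to }\seq{j,B}\quad\Longleftrightarrow\quad E(i,k;j,\ell).\]
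Next, color each pair $i<j$ in $M$ by the $75$ truth values of $E(i,k;j,\ell)$, $E(j,k;i,\ell)$ and $E(i,k;i,\ell)$ for $0\leq k,\ell\leq 4$. Removing the largest element from a homogeneous set of size $n+2$ leaves a set $I$ of size $n+1\geq 3$ with the following property.
\begin{itemize}
\item[$(*)$] For $i,j\in I$, the truth of $E(i,k;j,\ell)$ depends only on $k$, $\ell$ and on whether $i<j$, $i=j$ or $i>j$.
\end{itemize}

We now make two observations about arbitrary $i,j\in I$.

\smallskip
(a) \textit{$E(i,k;j,k)$ fails for every $k$.} Suppose that it holds. Choose $i_1,i_2,i_3\in I$ strictly increasing if $i<j$, all equal if $i=j$, and strictly decreasing if $i>j$. Choose $A_1<A_2<A_3$ in $[W]^k$. By $(*)$, the points $\seq{i_1,A_1}$, $\seq{i_2,A_2}$, $\seq{i_3,A_3}$ are pairwise adjacent, which is impossible.

\smallskip
(b) \textit{$E(i,0;j,k)$ holds for at most one $k\in\{1,2,3,4\}$.} Suppose that it holds for both $k$ and $\ell$, where $1\leq k<\ell\leq 4$. The set $H=\{\seq{j,A}:A\in[W]^k\cup[W]^\ell\}$ consists of neighbors of $\seq{i}$, so it is independent. By Lemma \ref{limit}, $H'$ contains $\seq{j,A}$ for every $A\in[W]^k$. So $H'$ is infinite, contrary to our assumption.

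\smallskip
By (b) and $(*)$, in each of the three cases $i<j$, $i=j$ and $i>j$, at most one $k\in\{1,2,3,4\}$ satisfies $E(i,0;j,k)$. We can therefore fix $k\in\{1,2,3,4\}$ such that $E(i,0;j,k)$ fails for all $i,j\in I$. Take $A_0<A_1<\cdots$ in $[W]^k$, let $i_0,i_1,\dots$ list every element of $I$ infinitely often, and put
\[H=\{\seq{i}:i\in I\}\cup\{\seq{i_p,A_p}:p\in\omega\}.\]
By (a), there are no edges inside either of the two parts of $H$. By the choice of $k$, there are none between them. So $H$ is independent. But Lemma \ref{limit} gives $\seq{i}\in H'$ for every $i\in I$, whence $|H'|>n$, a contradiction.
\end{proof}

\section{The lower bound}\label{lower}

\subsection{A triangle-free graph}
For inner sequences $s$ and $t$, write $s\prec t$ if the triple $(s_0,s_1,d(s))$ lexicographically precedes $(t_0,t_1,d(t))$. Let $\GG$ be the graph whose vertices are all the inner sequences and leaves, and whose edges are given by two rules.
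\begin{itemize}
\item[(E1)] Each leaf is joined to its three inner initial segments.
\item[(E2)] Incomparable inner sequences $s\prec t$ are joined if $d(t)\equiv d(s)+1\pmod 3$.
\end{itemize}

\begin{proposition}\label{graph}
The graph $\GG$ is triangle-free, and $|H'|\leq 1$ for every independent set $H$ of $\GG$.
\end{proposition}

\begin{proof}
The neighbors of a leaf are pairwise comparable inner sequences, so no leaf lies in a triangle. A triangle of inner sequences can be listed as $s\prec t\prec u$. Then $d(u)-d(s)$ is congruent to both $1$ and $2$ modulo $3$, which is absurd.

Now suppose that $H$ is independent and that $a,b\in H'$ are distinct. By Lemma \ref{limit}, $a$ and $b$ have proper extensions $a^+$ and $b^+$ in $H$. By (E1), no such extension is a leaf, so all four sequences are inner. We shall find an edge among them.

\smallskip
\textit{Case 1: $(a_0,a_1)\neq(b_0,b_1)$.} Say $(a_0,a_1)$ comes first lexicographically. For all $s\in\{a,a^+\}$ and $t\in\{b,b^+\}$, the sequences $s$ and $t$ are then incomparable and $s\prec t$. Each of the sets
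\[\{d(a)+1,\ d(a^+)+1\}\quad\text{and}\quad\{d(b),\ d(b^+)\}\]
represents two of the three residues modulo $3$. So they have a residue in common, and (E2) gives an edge.

\smallskip
\textit{Case 2: $(a_0,a_1)=(b_0,b_1)$.} Since $a\neq b$, they do not both have depth $1$, so we may assume that $d(a)=2$ and $d(a^+)=3$. We may also assume that $b^+_2\neq a_2$. Indeed, if $d(b)=2$, this follows from $a\neq b$, and if $d(b)=1$, Lemma \ref{limit} lets us choose $b^+$ in this way. Then $b^+$ is incomparable with both $a$ and $a^+$. By (E2), it is joined to $a$ if $d(b^+)=3$, and to $a^+$ if $d(b^+)=2$.

\smallskip
In both cases, this contradicts the independence of $H$.
\end{proof}

\subsection{The general lower bound}
It only remains to deal with the roots.

\begin{proposition}\label{lowerprop}
For every integer $n\geq 2$, we have $\omega^4\cdot R(n-1,3)\nrightarrow_{cl}(\omega\cdot n+1,3)^2$.
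\end{proposition}

\begin{proof}
The ordinal $\gamma=\omega^4\cdot R(n-1,3)$ contains exactly $R(n-1,3)-1$ roots. On these, place a triangle-free graph with no independent set of size $n-1$. (For $n=2$, there are no roots.) On the rest of $\gamma$, place the restriction of $\GG$. The disjoint union of these two graphs is triangle-free.

Let $H$ be independent in this graph and let $K$ be the set of its non-roots. Then $H$ contains at most $n-2$ roots. By Lemma \ref{limit}, every non-root in $H'$ lies in $K'$, and $|K'|\leq 1$ by Proposition \ref{graph}. Hence $|H'|\leq n-1$, and by Lemma \ref{count}, $H$ contains no closed copy of $\omega\cdot n+1$.
\end{proof}

Propositions \ref{upperprop} and \ref{lowerprop} together prove Theorem \ref{main}, and with it Theorem \ref{known}.

\end{document}
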